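# A POSITIVE PRODUCT FORMULA FOR COMPLEX MATRIX BESSEL FUNCTIONS AT SCALAR ARGUMENTS

Claude

*Autonomous unpublished manuscript*

This paper extends the product formula of Rösler [*Compos. Math.* **143** (2007) 749–779] for the Bessel functions of type $B_N$ with multiplicities $(k,1)$. Her formula gives a positive measure when $k\ge N-1/2$. When both arguments are scalar, we obtain a positive measure for every $k\ge0$ and every $N$, with an explicit Pfaffian density when $k>0$. Positivity for general arguments is not proved. Along the way, we show that a Pfaffian built from a completely monotone function is nonnegative, and that one antisymmetric Gaussian summand closes all the gaps in Gindikin's set for complex Wishart matrices. As an application, we find the eigenvalue law of the Hermitian part of any square corner of a Haar unitary matrix.

**1. Introduction.** Gegenbauer's formula writes a product of two Bessel functions of index at least $-1/2$ as an average of Bessel functions of the same index. We prove an analogue for complex $N\times N$ matrices whose range of validity does not depend on $N$.

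Let $k\ge0$ and $p=N+k-1/2$. For $a,z\in\mathbb C^N$, put

$$
J_k(a,z)=\sum_\lambda\frac{s_\lambda(a^2)\,s_\lambda(z^2)}{4^{|\lambda|}(N)_\lambda\,(p)_\lambda},
\qquad (p)_\lambda=\prod_{i=1}^N(p-i+1)_{\lambda_i}. \tag{1}
$$

The sum is over partitions with at most $N$ parts, $s_\lambda$ is the Schur polynomial, and squares are taken coordinatewise. This is the Bessel function of the root system $B_N$ with multiplicity $k$ on $\pm e_i$ and multiplicity $1$ on $\pm e_i\pm e_j$ (see [1] and [10]). With $\mathbf 1=(1,\dots,1)$ and $Z=\operatorname{diag}(z)$, the function $J_k(\mathbf 1,z)$ is the Bessel function ${}_0F_1(p;Z^2/4)$ of complex matrix argument.

A conjecture stated in [9], [10] and [11] asserts, for these multiplicities, that for all real $a,b$ there is a probability measure $\mu_{a,b}$ such that

$$
J_k(a,z)J_k(b,z)=\int J_k(c,z)\,d\mu_{a,b}(c)\qquad\text{for all }z. \tag{2}
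$$

When $p$ is an integer, $\mu_{a,b}$ is the law of the singular values of the sum of two independent, randomly rotated $p\times N$ complex matrices with singular values $a$ and $b$. The cases $k=0$ and $k=1$ arise in the same way from real antisymmetric matrices. Biane, Bougerol and O'Connell [2] treat constant multiplicity $1$ for all finite reflection groups.

The closest earlier work is that of Rösler [10], who proves (2) for all real $k\ge N-1/2$. We will use her result in the following form. Let $k>N-1/2$, and let $v$ be a complex $N\times N$ matrix with density

$$
\text{const}\cdot\det(I-vv^*)^{p-2N}\qquad\text{on }\{vv^*<I\}. \tag{3}
$$

Put $h=(v+v^*)/2$. For $r,s\ge0$, let $c(h)$ be the vector of eigenvalues of $(r^2I+s^2I+2rsh)^{1/2}$. Her product formula with $a=r\mathbf 1$ and $b=s\mathbf 1$, and the Poisson-type integral behind it ([10], Sections 3 and 4), read

$$
J_k(r\mathbf 1,z)J_k(s\mathbf 1,z)=E\,J_k(c(h),z),\qquad J_k(\mathbf 1,z)=E\,e^{\operatorname{tr}Zh}. \tag{4}
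$$

The lower bound on $k$ grows with $N$ because (3) is otherwise not integrable. This is the phenomenon behind Gindikin's theorem ([6]; [4], Chapter VII). That theorem says that $(\det Z)^{-k}$ is the Laplace transform of a positive measure on the complex positive semidefinite cone exactly when

$$
k\in\{0,1,\dots,N-1\}\cup(N-1,\infty). \tag{5}
$$

Gaps of the same kind prevent one from raising $k$ by a positive Sonine formula, as Rösler and Voit [12] show.

We prove that (4) has no such gaps. For every $k\ge0$ there is a random Hermitian matrix $h$ with $-I\le h\le I$ that satisfies both identities. Thus (2) holds for scalar $a$ and $b$ in every rank and on the whole conjectured range of $k$. This falls short of the conjecture for multiplicities $(k,1)$, since we do not treat nonscalar arguments.

The proof has two parts. First, the Harish-Chandra–Itzykson–Zuber integral and Schur's Pfaffian identity turn the eigenvalue density of $h$ into a Pfaffian that continues analytically to all $k>0$. Schur's identity plays a similar role for the Bures ensemble [5]. Second, we show that the continued Pfaffian is nonnegative by writing it as an entry of a product of matrices with nonnegative entries.

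Section 2 proves the Pfaffian inequality. Section 3 uses it to fill the gaps in (5), and Section 4 proves the product formula. Section 5 applies the results to corners of unitary matrices, and Section 6 concludes. An integrability estimate is left to the Appendix.

**2. An inequality for Pfaffians.** We write $\operatorname{Pf}[a_{ij}]_{i<j}$ for the Pfaffian of the antisymmetric matrix with upper triangular entries $a_{ij}$. A function $\varphi$ on $(0,\infty)$ is completely monotone if $\varphi(t)=\int e^{-\lambda t}\,d\rho(\lambda)$ for a positive measure $\rho$ on $[0,\infty)$.

The next proof combines three classical devices. They are Wick's formula, the reduction of a family of fermionic modes to a nearest-neighbor chain, as in Wilson [15], and the total positivity of birth and death semigroups, due to Karlin and McGregor [8]. Stembridge [14] gives a related interpretation of Pfaffians by nonintersecting paths.

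PROPOSITION 1. *Let $\varphi$ be completely monotone and let $t_1<\dots<t_{2m}$. Then*

$$
\operatorname{Pf}[\varphi(t_j-t_i)]_{i<j}\ \ge\ \prod_{i=1}^m\varphi(t_{2i}-t_{2i-1}).
$$

PROOF. Only finitely many values of $\varphi$ occur, and both sides are homogeneous of degree $m$ in $\varphi$. By approximation and scaling, we may therefore assume that $\rho$ is a probability measure with $d<\infty$ atoms.

Let $e_1=1,e_2,\dots,e_d$ be the orthonormal polynomials of $\rho$, with leading coefficients of alternating sign. In this basis, multiplication by $\lambda$ is a symmetric tridiagonal matrix $L$ with $L_{i,i+1}<0$, and

$$
\varphi(t)=\langle e_1,e^{-tL}e_1\rangle .
$$

Give the exterior algebra of $\mathbb R^d$ the orthonormal basis $e_I=e_{i_1}\wedge\dots\wedge e_{i_l}$, where $I=\{i_1<\dots<i_l\}$, and put $\omega=e_\emptyset$. Let $\varepsilon(f)$ be left exterior multiplication by $f$, and let $\iota(f)$ be its adjoint. Define

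$$
\psi=\varepsilon(e_1)+\iota(e_1),\qquad 
G(t)(f_1\wedge\dots\wedge f_l)=e^{-tL}f_1\wedge\dots\wedge e^{-tL}f_l,
$$

with $G(t)\omega=\omega$.

The matrix of $\psi$ has nonnegative entries, because $e_1$ is always inserted or removed in the first position. The generator of $G(t)$ acts on $e_I$ by a diagonal term and by moving one index to an unoccupied neighboring position. Such a move does not reorder the indices, and it has weight $-L_{i,i+1}>0$. The generator thus has nonnegative off-diagonal entries, so $G(t)$ has nonnegative entries for $t\ge0$.

Now put

$$
\psi_i=G(t_i)\psi G(-t_i)=\varepsilon(f_i)+\iota(g_i),\qquad f_i=e^{-t_iL}e_1,\quad g_i=e^{t_iL}e_1 .
$$

For $i<j$, we have $\iota(g_i)\psi_j+\psi_j\iota(g_i)=\langle g_i,f_j\rangle=\varphi(t_j-t_i)$. The range of $\varepsilon(f_1)$ is orthogonal to $\omega$, and $\iota(g_1)\omega=0$. Moving $\iota(g_1)$ to the right therefore gives

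$$
\langle\omega,\psi_1\cdots\psi_{2m}\omega\rangle
=\sum_{j=2}^{2m}(-1)^j\varphi(t_j-t_1)\,
\langle\omega,\psi_2\cdots\psi_{j-1}\psi_{j+1}\cdots\psi_{2m}\omega\rangle .
$$

This is the expansion of a Pfaffian along its first row. By induction,

$$
\operatorname{Pf}[\varphi(t_j-t_i)]_{i<j}
=\langle\omega,\ \psi\,G(t_2-t_1)\,\psi\,G(t_3-t_2)\cdots G(t_{2m}-t_{2m-1})\,\psi\,\omega\rangle. \tag{6}
$$

Every matrix on the right of (6) has nonnegative entries. The expression can only decrease if we replace each $G(t_{2i+1}-t_{2i})$ by the orthogonal projection onto $\omega$. After this replacement, it equals $\prod_i\varphi(t_{2i}-t_{2i-1})$. □

**3. Filling the gaps in Gindikin's set.** For $\operatorname{Re}k>0$ and $0\le q<1$, define

$$
W_k(q)=1+2\sum_{n=1}^\infty\frac{(1-k)_n}{(k)_n}\,q^n. \tag{7}
$$

For $0<x_1<\dots<x_N$, put $V(x)=\prod_{i<j}(x_j-x_i)$ and

$$
P_k(x)=\operatorname{Pf}[W_k(x_i/x_j)]_{i<j}. \tag{8}
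$$

If $N$ is even, the indices in (8) run from $1$ to $N$. If $N$ is odd, they run from $0$ to $N$, with $x_0=0$.

We will also use the variables $u_i=x_i/(1+x_i)$, which range over the simplex $D=\{0<u_1<\dots<u_N<1\}$. Set

$$
f_k(u)=V(u)\,P_k(x)\prod_{i=1}^N[u_i(1-u_i)]^{k-1}. \tag{9}
$$

Since $V(x)=V(u)\prod_i(1-u_i)^{1-N}$ and $dx_i=(1-u_i)^{-2}du_i$, we have

$$
f_k(u)\,du=V(x)P_k(x)\prod_{i=1}^N x_i^{k-1}(1+x_i)^{1-N-2k}\,dx. \tag{10}
$$

In the Appendix we show that, for every compact set $\mathcal K\subset\{\operatorname{Re}k>0\}$,

$$
\int_D\ \sup_{k\in\mathcal K}|f_k(u)|\,du<\infty. \tag{11}
$$

Let $c_N=\prod_{j=1}^{N-1}j!$. Let $\sigma_k$ be the unitarily invariant measure on positive definite Hermitian matrices whose ordered eigenvalues have density

$$
\frac{V(x)\,P_k(x)}{c_N\,\Gamma(k)^N}\prod_{i=1}^Nx_i^{k-1}. \tag{12}
$$

At this point we do not know that $\sigma_k$ is positive.

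PROPOSITION 2. *Let $k>0$. Then $P_k\ge0$, and $P_k\ge1$ if $k\le1$. For every positive definite $Z$ with eigenvalues $z_1,\dots,z_N$,*

$$
\int e^{-\operatorname{tr}ZX}\,d\sigma_k(X)=(\det Z)^{-k}\prod_{i<j}\frac1{z_i+z_j}. \tag{13}
$$

PROOF. We first prove (13) for $k>2$. Let $\phi(t)=t_+^{k-1}/\Gamma(k)$, and define the antisymmetric function

$$
w(x,y)=\int_0^\infty\bigl[\phi'(x-t)\phi(y-t)-\phi(x-t)\phi'(y-t)\bigr]\,dt .
$$

The Laplace transforms of $\phi$ and $\phi'$ are $z^{-k}$ and $z^{1-k}$. Hence

$$
\int_0^\infty\!\!\int_0^\infty w(x,y)e^{-zx-z'y}\,dx\,dy=\frac{z-z'}{z+z'}\,(zz')^{-k}. \tag{14}
$$

For $0<x<y$, integration by parts gives

$$
\Gamma(k)^2w(x,y)=(xy)^{k-1}+2(1-k)\int_0^x(x-t)^{k-1}(y-t)^{k-2}\,dt .
$$

We insert

$$
(y-t)^{k-2}=y^{k-2}\sum_{j\ge0}\frac{(2-k)_j}{j!}\Bigl(\frac ty\Bigr)^j,
\qquad
\int_0^x(x-t)^{k-1}t^j\,dt=\frac{j!\,x^{k+j}}{(k)_{j+1}},
$$

and obtain $w(x,y)=\phi(x)\phi(y)W_k(x/y)$.

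Let $A(x)=\operatorname{Pf}[w(x_i,x_j)]_{i<j}$ on $(0,\infty)^N$. When $N$ is odd, we adjoin an index $0$ with entries $\phi(x_j)$ in positions $(0,j)$. The function $A$ is antisymmetric, and it equals $P_k(x)\prod_i\phi(x_i)$ for ordered $x$.

Each variable occurs in exactly one factor of each term of the Pfaffian, so we may apply (14) factor by factor. We then use Schur's identity (see [14]),

$$
\operatorname{Pf}\Bigl[\frac{z_i-z_j}{z_i+z_j}\Bigr]_{i<j}=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j},
$$

letting $z_0\to\infty$ when $N$ is odd. By the antisymmetry of $A$, the result is

$$
\int_{0<x_1<\dots<x_N}A(x)\det[e^{-z_ix_j}]\,dx
=\prod_iz_i^{-k}\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}. \tag{15}
$$

The Harish-Chandra–Itzykson–Zuber formula [7] states that, for Haar probability measure and $X=\operatorname{diag}(x)$,

$$
\int_{U(N)}e^{-\operatorname{tr}ZUXU^*}\,dU
=\frac{c_N\det[e^{-z_ix_j}]}{V(x)\prod_{i<j}(z_i-z_j)}. \tag{16}
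$$

Formulas (12), (15) and (16) give (13) for distinct $z_i$. The case of equal $z_i$ follows by continuity.

The integral (16) is at most $\exp(-\min_iz_i\sum_jx_j)$. By (10) and (11), the left side of (13) thus converges absolutely and is holomorphic on $\operatorname{Re}k>0$. So (13) holds for all $k>0$.

It remains to prove positivity. If $0<k\le1$, all the coefficients in (7) are nonnegative. The function $t\mapsto W_k(e^{-t})$ is then completely monotone and at least $1$. Proposition 1 with $t_i=\log x_i$ gives $P_k\ge1$. For odd $N$, we apply it with $x_0>0$ and let $x_0\to0$.

If $k>1$, write $k=k_0+n$ with $0<k_0\le1$ and $n$ a positive integer. Let $\tau$ be the image of $\pi^{-N}d\xi$ under the map $\xi\mapsto\xi\xi^*$, $\xi\in\mathbb C^N$. Its Laplace transform is $(\det Z)^{-1}$. By (13) and the uniqueness of Laplace transforms, $\sigma_k=\sigma_{k_0}*\tau^{*n}$, which is a positive measure. Since $P_k$ is continuous, $P_k\ge0$ everywhere. □

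At $k=0$, the right side of (13) is the Laplace transform of the image of a Lebesgue measure on complex antisymmetric matrices $B$ under $B\mapsto BB^*$. For $k<0$, it tends to zero as $z_1\downarrow0$, so it is not decreasing in $z_1$. Consequently, it is the Laplace transform of a positive measure on the cone *if and only if $k\ge0$*, in contrast to (5). Scott and Sokal [13] discuss questions of this type for other polynomials.

Tilting $\sigma_k$ by $e^{-\operatorname{tr}X/2}$ gives a probabilistic form of this statement. Let $B$ be antisymmetric with independent $N_{\mathbb C}(0,1)$ entries above the diagonal. For every $k\ge0$, there is a random positive semidefinite matrix with Laplace transform

$$
E\,e^{-\operatorname{tr}ZBB^*}\cdot\det(I+2Z)^{-k}.
$$

It plays the role of $BB^*$ plus an independent complex Wishart matrix with $k$ degrees of freedom, even when that Wishart matrix does not exist.

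**4. Extension of Rösler [10].** For $k>0$, put $C_k=\int_Df_k(u)\,du$. By (11) and Proposition 2, $0<C_k<\infty$, and $f_k/C_k$ is a probability density on $D$. Let $M_k$ be the law of

$$
h=U\operatorname{diag}(2u_1-1,\dots,2u_N-1)\,U^*,
$$

where $u$ has this density and $U$ is an independent Haar unitary matrix.

PROPOSITION 3. *For every $N\ge1$, $k>0$, $r,s\ge0$ and $z\in\mathbb C^N$,*

$$
J_k(r\mathbf 1,z)J_k(s\mathbf 1,z)=\frac1{C_k}\int_DJ_k(c,z)\,f_k(u)\,du,
\qquad c_i=\sqrt{(r-s)^2+4rs\,u_i}, \tag{17}
$$

*and*

$$
J_k(\mathbf 1,z)=\int e^{\operatorname{tr}Zh}\,dM_k(h). \tag{18}
$$

*For $k=0$, both identities in (4) hold for a probability law $M_0$ on $\{-I\le h\le I\}$. In particular, (2) holds for scalar $a$ and $b$ whenever $k\ge0$.*

PROOF. First let $k>N-1/2$. We show that the Hermitian part of the matrix $v$ with density (3) has law $M_k$. Below, "const" denotes positive factors that depend only on $N$ and $k$.

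Write $v=h+iH$ with $h$ and $H$ Hermitian. Conjugation by $2^{-1/2}\begin{pmatrix}I&I\\ I&-I\end{pmatrix}$ takes

$$
\begin{pmatrix}I&v\\ v^*&I\end{pmatrix}
\qquad\text{to}\qquad
\begin{pmatrix}I+h&-iH\\ iH&I-h\end{pmatrix}.
$$

The first matrix has determinant $\det(I-vv^*)$, and it is positive definite exactly when $vv^*<I$. For $-I<h<I$, put

$$
X=(I+h)(I-h)^{-1},\qquad H=(I-h)^{1/2}K(I-h)^{1/2}.
$$

The Schur complement of $I-h$ in the second matrix is $(I-h)^{1/2}(X-K^2)(I-h)^{1/2}$. Thus $vv^*<I$ is equivalent to $K^2<X$, and

$$
\det(I-vv^*)=\det(I-h)^2\det(X-K^2).
$$

Also $dH=\det(I-h)^N\,dK$. The density of $h$ is therefore

$$
\text{const}\cdot\det(I-h)^{2k-1-N}g(X),\qquad 
g(X)=\int_{K^2<X}\det(X-K^2)^{p-2N}\,dK. \tag{19}
$$

We identify $g$ by its Laplace transform. With $S=X-K^2$ and $Z$ positive diagonal,

$$
\begin{aligned}
\int e^{-\operatorname{tr}ZX}g(X)\,dX
&=\int e^{-\operatorname{tr}ZK^2}dK\int_{S>0}e^{-\operatorname{tr}ZS}(\det S)^{p-2N}dS\\
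&=\text{const}\cdot\prod_iz_i^{-1/2}\prod_{i<j}\frac1{z_i+z_j}\cdot(\det Z)^{N-p}.
\end{aligned}
$$

The first integral is Gaussian, since $\operatorname{tr}ZK^2=\sum_iz_iK_{ii}^2+\sum_{i<j}(z_i+z_j)|K_{ij}|^2$. The second is the complex Wishart integral, which converges because $p>2N-1$.

Since $p-N=k-1/2$, Proposition 2 gives $g(X)\,dX=\text{const}\cdot d\sigma_k(X)$. By Weyl's integration formula, for almost every $X$,

$$
g(X)=\text{const}\cdot\frac{P_k(x)}{V(x)}\prod_ix_i^{k-1}.
$$

If $h$ has eigenvalues $2u_i-1$, then $X$ has eigenvalues $x_i=u_i/(1-u_i)$. By (19), the density of $u$ is proportional to

$$
V(u)^2\prod_i(1-u_i)^{2k-1-N}\cdot\frac{P_k(x)}{V(x)}\prod_ix_i^{k-1}=f_k(u).
$$

So $h$ has law $M_k$, and (17) and (18) follow from (4) for $k>N-1/2$.

We now continue in $k$. If $\operatorname{Re}k\ge0$, then $\operatorname{Re}(p-i+1)\ge1/2$ for $i\le N$, and hence $|(p)_\lambda|\ge2^{-N}$. The series (1) is dominated by

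$$
2^N\sum_\lambda\frac{s_\lambda(|a|^2)\,s_\lambda(|z|^2)}{4^{|\lambda|}(N)_\lambda},
$$

with absolute values taken coordinatewise. This is the everywhere convergent Schur expansion of a Harish-Chandra–Itzykson–Zuber integral. So $J_k(a,z)$ is jointly continuous for $\operatorname{Re}k\ge0$ and holomorphic for $\operatorname{Re}k>0$.

Multiply (17) and (18) by $C_k$. By (11), both sides of each resulting identity are holomorphic on $\operatorname{Re}k>0$. They agree for real $k>N-1/2$, so they agree for all $k>0$. Dividing by $C_k$ proves (17) and (18).

Finally, the probability measures $M_k$ all live on the compact set $\{-I\le h\le I\}$. Take for $M_0$ a weak limit point as $k\downarrow0$. The continuity of $J_k$ lets us pass to the limit in both identities. □

By (18), the function $Z\mapsto{}_0F_1(p;-Z^2/4)$ is positive definite on the additive group of Hermitian matrices for every real $p\ge N-1/2$. For $N=1$ we have $P_k=1$, and (17) and (18) reduce to the classical formulas of Gegenbauer and Poisson.

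**5. Application.** Let $p\ge N$ be an integer, and let $v$ be the upper left $N\times N$ corner of a Haar unitary $p\times p$ matrix. When $p<2N$, the matrix $I-vv^*$ is singular and $v$ has no density. The identity

$$
E\,e^{\operatorname{Re}\operatorname{tr}Zv}={}_0F_1(p;Z^2/4)
$$

nevertheless holds for every integer $p\ge N$ (see [10], Section 3.1). Comparing it with (18), we find that $(v+v^*)/2$ has law $M_k$ with $k=p-N+1/2$. The single formula (9) therefore gives the eigenvalue density of the Hermitian part in both the singular and the nonsingular cases.

The distribution of the largest eigenvalue follows. Suppose for simplicity that $N$ is even. For $0\le i<j\le N-1$ and $0<t\le1$, define

$$
B_{ij}(t)=\iint_{0<u<y<t}(u^iy^j-u^jy^i)\,
W_k\!\left(\frac{u(1-y)}{y(1-u)}\right)[u(1-u)y(1-y)]^{k-1}\,du\,dy .
$$

De Bruijn's formula [3] states that, for an antisymmetric kernel $w$ and absolutely convergent integrals,

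$$
\int_{u_1<\dots<u_N}\det[\phi_i(u_j)]\operatorname{Pf}[w(u_i,u_j)]\,du
=\operatorname{Pf}\Bigl[\iint\phi_i(u)\phi_j(y)w(u,y)\,du\,dy\Bigr].
$$

Apply it with $\phi_i(u)=u^i$, after setting the kernel to zero on $|u-y|<\epsilon$. The bound in the Appendix allows us to let $\epsilon\to0$. For every $k>0$ and $h$ with law $M_k$, we obtain

$$
\Pr\bigl(\lambda_{\max}(h)\le2t-1\bigr)=\frac{\operatorname{Pf}[B_{ij}(t)]_{i<j}}{\operatorname{Pf}[B_{ij}(1)]_{i<j}}.
$$

For $k=p-N+1/2$, this is the distribution of the largest real part of a point in the numerical range of $v$.

Two values of $k$ are elementary. At $k=1/2$, where $v$ is itself unitary, $W_k(q)=(1+q)/(1-q)$. At $k=1$, we have $W_k=P_k=1$, and the density of $u$ is proportional to $V(u)$. This is a Jacobi orthogonal ensemble, although the matrix $h$ is complex.

**6. Conclusion.** We have proved a positive product formula at scalar arguments for the Bessel functions of type $B_N$ with multiplicities $(k,1)$, for all $k\ge0$ and all $N$. The same measure gives a Poisson integral over Hermitian matrices. Both results rest on the Laplace transform (13), which comes from a positive measure for every $k\ge0$, without the gaps of Gindikin's set.

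The restriction to scalar arguments enters because Rösler's formula then depends on $v$ only through its Hermitian part. For general $a$ and $b$ it also involves the anti-Hermitian part, and our Pfaffian reduction does not apply. Whether (2) holds for those arguments for every $k\ge0$ is not decided here.

## APPENDIX

PROOF OF (11). Let $\delta=\min(1,\min_{k\in\mathcal K}\operatorname{Re}k)$. Constants below depend only on $\mathcal K$. We have

$$
\left|\frac{(1-k)_n}{(k)_n}\right|=\prod_{j=0}^{n-1}\left|1+\frac{1-2k}{k+j}\right|
\le\text{const}\cdot n^{1-2\operatorname{Re}k}\le\text{const}\cdot n^{1-\delta}.
$$

Hence $|W_k(q)|\le\text{const}\cdot(1-q)^{\delta-2}$.

For $0<u<y<1$ and $q=u(1-y)/[y(1-u)]$, we have $1-q=(y-u)/[y(1-u)]$. It follows that

$$
(y-u)\,|W_k(q)|\,\bigl|[u(1-u)y(1-y)]^{k-1}\bigr|
\le\text{const}\cdot u^{\delta-1}(y-u)^{\delta-1}(1-y)^{\delta-1}. \tag{20}
$$

The right side is a multiple of a Dirichlet density, so it is integrable.

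Now expand the Pfaffian in (9) as a sum over matchings. In each term, keep the factors $u_j-u_i$ of $V(u)$ that belong to matched pairs, and bound the other factors by $1$. Each matched pair is controlled by (20). When $N$ is odd, the variable matched to the index $0$ contributes at most $[u(1-u)]^{\delta-1}$. Every term is thus bounded, uniformly in $k\in\mathcal K$, by a product of integrable functions of disjoint sets of variables. □
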